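\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
\textbf{AUTOMATIC SMOOTHNESS AND THE DARBOUX PROPERTY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent \textbf{Abstract.} J\'{a}rai's problem, which comes from the second part of Hilbert's fifth, asks whether measurable or Baire solutions of
\[
f(x)=h(x,y,f(g_1(x,y)),\dots ,f(g_n(x,y)))
\]
are as smooth as the data. The passage from continuity to the Lipschitz property is known under a compactness condition. We remove that condition, in any number of variables and for every $C^\infty$ function $h$, when the $g_i$ are affine, and also when $f$ is real-valued and the $g_i$ are in general position. For $h$ of class $C^1$ it cannot be removed.\newline
\textbf{Keywords}: Hilbert's fifth problem, functional equations, automatic regularity, Darboux property, Kestelman-Borwein-Ditor theorem, witness sequence, measurability, Baire property, affine group.\newline
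\textbf{Classification}: 39B22, 39B52; 26B05, 26B35.

\bigskip

\noindent \textbf{1. Definitions and motivation}

\medskip

In the second half of his fifth problem, Hilbert [Hil] asked how much of the theory of functional equations survives when the unknown functions are not assumed differentiable; see Acz\'{e}l [Acz] for a survey. The best answer is that the equation itself supplies the derivatives. J\'{a}rai put this hope into a definite form, as follows.

Let $X\subseteq \mathbb{R}^r$ and $D\subseteq X\times \mathbb{R}^s$ be open, and let $f:X\to \mathbb{R}^d$ satisfy
\[
f(x)=h\bigl(x,y,f(g_1(x,y)),\dots ,f(g_n(x,y))\bigr)\qquad \forall \ (x,y)\in D. \tag{$FE$}
\]
The \textit{inner functions} $g_i:D\to X$ and the \textit{outer function} $h$ are given, $h$ on an open set containing all the arguments that occur. They are smooth, meaning $C^\infty$, unless otherwise stated. Call a point of $D$ \textit{regular} if each $\partial g_i/\partial y$ has rank $r$ there. We assume throughout that
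\[
\text{every }x\in X\text{ is the first coordinate of a regular point.} \tag{$R$}
\]

J\'{a}rai's problem ([Jar1]; [Jar3], Ch. 1) asks whether, for analytic data, a solution which is measurable or Baire (has the Baire property) must be analytic. He approaches it in steps, and those leading as far as $C^\infty$ make equally good sense for smooth data. His results [Jar1], [Jar2] include the following.

\medskip

\noindent \textbf{Theorem J (J\'{a}rai).} \textit{(i) Measurable and Baire solutions of $(FE)$ are continuous.}\newline
\textit{(ii) Locally Lipschitz solutions are smooth.}\newline
\textit{(iii) Continuous solutions are locally Lipschitz, provided that the regular points in $(R)$ can be chosen with all the $g_i(x,y)$ in one compact subset of $X$.}

\medskip

The proviso in (iii) is the \textit{compactness condition}. It already fails for the arguments $x+y$ and $x-y$ on the line. Its role is easy to see. The equation bounds the oscillation of $f$ near $x$ by a small multiple of its oscillation near the points $g_i(x,y)$. These in turn call on further points, and without compactness the process need not close.

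Other partial results assume more of $f$, such as H\"{o}lder continuity or bounded variation [Jar3], or more of $h$. When $h$ is a sum of terms each involving one value of $f$, one can integrate: see \'{S}wiatak [Swi], Acz\'{e}l and Chung [AczC], and for the abelian equations of web geometry Pirio [Pir] and Gyotoku [Gyo]. Algebraic addition theorems in one real variable were treated by Ritt [Rit]. Here $h$ is an arbitrary smooth function.

Our proof of Theorem 1 follows a pattern in work of Bingham and Ostaszewski [BinO] on Beurling slow variation. There a failure of uniformity is recorded by a \textit{witness sequence}. A witness with a finite non-zero limit is impossible, because the shifts involved can be absorbed into the auxiliary variable; the Darboux (intermediate value) property then disposes of the remaining witnesses. Here too absorption rules out a witness to the failure of the Lipschitz property, once it is normalized by the oscillation of the relevant unknowns. The Darboux property enters differently, in a Morse-Sard covering argument which disposes of the other unknowns, whose oscillation may be very much larger.

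Two maps into $\mathbb{R}^r$ are \textit{transversal} at a point if together they have rank $2r$ there. So a regular point is one where each $g_i$ is transversal to $g_0(x,y):=x$.

\medskip

\noindent \textbf{Definition.} A regular point $p_0$ is \textit{tame} if it is of one of the following types.\newline
(L) There are a set $S\subseteq \{1,\dots ,n\}$, possibly empty, and smooth coordinates near $p_0$ in which each $g_i$ with $i\in S$ is a function of a linear map $\ell_i$ of rank $r$. If $S$ is not the whole set, we require further that $d=1$, and that each $g_j$ with $j\notin S$ be transversal at $p_0$ to every other $g_i$.\newline
(A) $r=1$, and near $p_0$ each $g_i$ is a smooth function of $\alpha_i(y)x+\beta_i(y)$, with $\alpha_i,\beta_i$ analytic.

\medskip

We prove in \S 4 that measurable and Baire solutions are smooth whenever the tame points lie over a dense subset of $X$. This covers all equations with affine inner functions, for all $r,s,d,n$. It also covers all equations for a real-valued $f$ with pairwise transversal inner functions, which is the generic position since $s\geq r$. With analytic data the solutions are analytic, so for these classes J\'{a}rai's question has a positive answer. To the best of our knowledge both cases are new. We do not settle the problem for arbitrary inner functions; \S 5.4 explains what is missing.

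\bigskip

\noindent \textbf{2. The outer steps: absorbing a shift}

\medskip

We use parts (i) and (ii) of Theorem J. Their proofs are short and introduce a lemma needed later, so we include them; the results are J\'{a}rai's. Below, \textit{negligible} means null or meagre according to context.

\medskip

\noindent \textbf{Lemma 1 (Absorption Lemma).} \textit{Let $Y\subseteq \mathbb{R}^s$ be open, and let $u(x,y)$ be a smooth map into $\mathbb{R}^r$, defined near $\{t\}\times Y$, with $\partial u/\partial y$ of rank $r$.}\newline
\textit{(i) Each point of $Y$ has a neighbourhood on which, for $x$ near $t$, there are diffeomorphisms $\gamma_x$ into $Y$, smooth in $(x,y)$, with $\gamma_t$ the identity and}
\[
u(x,y)=u(t,\gamma_x(y)).
\]
\textit{(ii) If $\phi$ is locally bounded and Borel, and $\chi (x,y)$ is Lipschitz and vanishes for $y$ outside a compact subset of $Y$, then $\int \chi (x,y)\phi (u(x,y))\,dy$ is a Lipschitz function of $x$ near $t$.}

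\medskip

\noindent \textit{Proof.} For (i), solve $u(t,y')=u(x,y)$ for $r$ of the coordinates of $y'$ by the implicit function theorem, keeping the others equal to those of $y$. For (ii), a partition of unity in $y$ reduces us to the situation of (i). The integral is then
\[
\int \chi (x,\gamma_x^{-1}(y'))\,|\det D\gamma_x^{-1}(y')|\,\phi (u(t,y'))\,dy',
\]
and $x$ no longer occurs inside $\phi$. $\square$

\medskip

The next lemma is a form of the Kestelman-Borwein-Ditor theorem ([Kes], [BorD]); compare the Affine Two-sets Lemma of [BinO].

\medskip

\noindent \textbf{Lemma 2.} \textit{Let $B$ be a non-negligible measurable/Baire subset of an open set $Y$. For $i=1,\dots ,n$ let $\gamma_{ik}$ be diffeomorphisms on $Y$ tending to the identity in $C^1$ as $k\to \infty$. Then there are $b\in B$ and an infinite $\mathbb{M}\subseteq \mathbb{N}$ with $\gamma_{ik}(b)\in B$ for all $i$ and all $k\in \mathbb{M}$.}

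\medskip

\noindent \textit{Proof.} In the Baire case $B$ is comeagre in some ball. For large $k$, all the $\gamma_{ik}$ map a fixed smaller ball into this one. So $b$ need only avoid countably many meagre subsets of the smaller ball.

In the measure case take $B$ compact. Any open set containing $B$ contains $\gamma_{ik}(B)$ for large $k$, and the Jacobians tend to 1. So the measure of $\{b\in B:\gamma_{ik}(b)\notin B\}$ tends to 0. Choose $\mathbb{M}$ so that these measures, summed over $i$ and $k\in \mathbb{M}$, total less than that of $B$. $\square$

\medskip

\noindent \textit{Proof of Theorem J(i).} Let $x_k\to x_0$, and take a regular point $(x_0,y_0)$. Near $y_0$ the functions $F_i(y):=f(g_i(x_0,y))$ are measurable/Baire, since preimages of negligible sets under submersions are negligible. So their restrictions to some non-negligible measurable/Baire set $B$ are all continuous. By Lemma 1(i), $f(g_i(x_k,y))=F_i(\gamma_{ik}(y))$, with $\gamma_{ik}$ as in Lemma 2. Putting $y=b$ in $(FE)$ gives $f(x_k)\to f(x_0)$ through $\mathbb{M}$. As the sequence was arbitrary, $f$ is continuous. $\square$

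\medskip

\noindent \textit{Proof of Theorem J(ii).} Suppose that the derivatives of $f$ of order less than $k$ are locally Lipschitz, where $k\geq 1$. Those of order $k$ exist almost everywhere and have locally bounded Borel versions. Near a regular point, for $|\alpha |=k$, the chain rule gives almost everywhere
\[
\partial^\alpha f(x)=c_0(x,y)+\sum_{i}\sum_{|\beta |=k}c_{i\beta}(x,y)\,(\partial^\beta f)(g_i(x,y)),
\]
with Lipschitz coefficients. Integrate against a smooth bump function of $y$ with integral 1. By Lemma 1(ii), $\partial^\alpha f$ agrees almost everywhere with a locally Lipschitz function. The result follows by induction on $k$. $\square$

\medskip

\noindent \textbf{Lemma 3 (Spreading Lemma).} \textit{A solution which is locally Lipschitz on a dense open set $X_0$ is locally Lipschitz on $X$. For analytic data the same holds for analyticity.}

\medskip

\noindent \textit{Proof.} Near a regular point $(x_0,y_0)$ the maps $y\mapsto g_i(x_0,y)$ are open. So there is a $y$ with every $g_i(x_0,y)\in X_0$. Use $(FE)$ with this $y$ fixed and $x$ near $x_0$. $\square$

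\bigskip

\noindent \textbf{3. Combinatorial preliminaries}

\medskip

We first trade $(FE)$ for a relation among real-valued unknowns with transversal arguments.

\medskip

\noindent \textbf{Definition.} A \textit{relation} on a non-empty open set $U\subseteq \mathbb{R}^N$ is a system of identities
\[
z_j(p):=\phi_j(u_j(p))=H_j(p,v(p))\qquad (p\in U,\ j=0,\dots ,m)
\]
with the following properties.\newline
(R1) The $u_j:U\to \mathbb{R}^r$ are smooth submersions, pairwise transversal on $U$.\newline
(R2) The $\phi_j:u_j(U)\to \mathbb{R}$ and $v:U\to \mathbb{R}^Q$ are continuous, and the $H_j$ are smooth near the graph of $v$.\newline
(R3) At each point of that graph, $\partial H_0/\partial v$ is a linear combination of $\partial H_1/\partial v,\dots ,\partial H_m/\partial v$.

\medskip

Relations are produced by writing down more instances of $(FE)$ than there are values of $f$ on the right-hand sides. Counting on grids in this way is an old device in the theory of superpositions; cf. [VitH].

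\medskip

\noindent \textbf{Lemma 4 (Elimination Lemma).} \textit{Let $f$ be a continuous solution, $f^a$ one of its components, $p_0=(x_0,y_0)$ a tame point and $V$ a neighbourhood of $x_0$. Then there is a relation in which every $\phi_j$ is a component of $f$, with $\phi_0=f^a$ and $u_0(U)\subseteq V$. If the data, and the coordinates in (L), are analytic, then so are the $u_j$ and $H_j$.}

\medskip

\noindent \textit{Proof. Type (L).} Work in the given coordinates, and fix an integer $M>nd$. Introduce new variables $\sigma =(\sigma_i)_{i\in S}$ with $\sigma_i\in \ker \ell_i$. For $\mu \in \{1,\dots ,M\}^S$ put
\[
P_\mu (p,\sigma ):=p+\sum_{i\in S}\mu_i\sigma_i,\qquad u_{j\mu}:=g_j\circ P_\mu \quad (0\leq j\leq n,\ j\notin S).
\]
At $(p_0,0)$ we have $du_{j\mu}=Dg_j(p_0)(dp+\sum \mu_i\,d\sigma_i)$. If $j\neq j'$, then $u_{j\mu}$ and $u_{j'\mu'}$ are transversal there, as one sees by varying $p$ alone. If $j=j'$ and $\mu_i\neq \mu_i'$, then $du_{j\mu}-du_{j\mu'}$ does not involve $dp$. It maps the $\sigma_i$-space onto $\mathbb{R}^r$, because $g_j$ is transversal to $g_i$. So in this case too the maps are transversal. Thus (R1) holds for the $u_{j\mu}$ on a small neighbourhood $U$ of $(p_0,0)$, and we may assume that each $u_{0\mu}$ maps $U$ into $V$.

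For $i\in S$ the map $g_i\circ P_\mu$ does not depend on $\mu_i$. So the components of the functions $f\circ g_i\circ P_\mu$ $(i\in S)$ can be listed in a vector $v'$ with fewer than $M^{|S|}$ entries. Let $v''$ list the real functions $f\circ u_{j\mu}$ with $j\neq 0$, and put $v:=(v',v'')$. The equation $(FE)$ at the point $P_\mu$ reads
\[
f^a\circ u_{0\mu}=H_\mu (p,\sigma ,v',v''),
\]
with $H_\mu$ smooth.

The $M^{|S|}$ vectors $\partial H_\mu /\partial v'$ are linearly dependent. Take a point of the graph of $v$ at which their rank is greatest, a basis among them there, and an index $\mu^*$ outside this basis. After shrinking $U$ about that point, $\partial H_{\mu^*}/\partial v'$ is a combination of the others along the whole graph. Now adjoin the trivial identities which equate each $f\circ u_{j\mu}$ $(j\neq 0)$ with the corresponding coordinate of $v''$. Their gradients span all the $v''$-directions. So (R3) holds, with $\mu^*$ in the role of the index 0.

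\smallskip

\textit{Type (A).} Restricting $y$ to a suitable line through $y_0$, we may take $s=1$. Put $\lambda_i:=\alpha_i(y)x+\beta_i(y)$, so that $\partial \lambda_i/\partial y\neq 0$ at $p_0$. Moving $y_0$ slightly, we may assume that each $\alpha_i$ is either non-zero at $y_0$ or identically zero near it. For $\sigma \in \mathbb{R}^n$ near 0 define
\[
R_i(x,y,\sigma ):=(x^*,y+\sigma_i,\sigma ),\qquad \text{where }\lambda_i(x^*,y+\sigma_i)=\lambda_i(x,y),
\]
in the first case, and $R_i(x,y,\sigma ):=(x+\sigma_i,y,\sigma )$ in the second. In both cases $g_i\circ R_i=g_i$.

Let $G$ be the group of analytic germs at $(p_0,0)$ generated by the $R_i$. Each $R\in G$ is the identity on $\sigma =0$ and has the form
\[
(x,y,\sigma )\mapsto (a(y,\sigma )x+b(y,\sigma ),\ y+c(\sigma ),\ \sigma ).
\]
Here $c$ is a homomorphism of $G$ into an abelian group. So is $a$ on the kernel of $c$, and so is $b$ on the kernel of that. Hence $G$ is solvable, and therefore amenable. By F\o lner's criterion [Fol] there is a finite non-empty $\Phi \subseteq G$ with
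\[
|R_i\Phi \setminus \Phi |<|\Phi |/(nd)\qquad (i=1,\dots ,n).
\]

Put $u_R:=g_0\circ R$. If $R$ is a word in which $R_i$ has total exponent $\mu_i$, then at $(p_0,0)$
\[
du_R=dx+\sum \mu_ie_i\,d\sigma_i,
\]
where $e_i$, equal to $-(\partial \lambda_i/\partial y)/\alpha_i$ or to 1, is non-zero. So each $R_i$ has infinite order. Also $u_R$ determines the $\mu_i$, hence $c$, and hence $R$.

If $du_R\wedge du_{R'}$ vanishes identically, then $u_{R'}$ is a function of $u_R$. Putting $\sigma =0$ shows that this function is the identity, so $R=R'$. By analyticity, the $u_R$ with $R\in \Phi$ therefore satisfy (R1) on non-empty open sets $U$ arbitrarily near $(p_0,0)$.

For $R\in \Phi$ the sequence $R,R_iR,R_i^2R,\dots$ eventually enters $R_i\Phi \setminus \Phi$, and composing $g_i$ with any of its terms gives the same map. So the components of all the $f\circ g_i\circ R$ $(R\in \Phi)$ can be listed in a vector $v'$ with fewer than $|\Phi |$ entries. We finish as before, with $v''$ empty. $\square$

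\medskip

The next lemma supplies a local substitute for the compactness condition.

\medskip

\noindent \textbf{Lemma 5 (Closing Lemma).} \textit{Let $u_0,\dots ,u_m$ satisfy (R1), with $m\geq 1$. There are compact convex sets $K_j\subseteq u_j(U)$, with non-empty interiors, such that for each $i$ and each $t\in K_i$ some $p\in U$ has}
\[
u_i(p)=t,\qquad u_j(p)\in \operatorname{int}K_j\quad (j\neq i).
\]

\noindent \textit{Proof.} Translating, assume that $0\in U$ and $u_j(0)=0$. Put $L_j:=Du_j(0)$, let $B_j$ be the closed unit ball of $\ker L_j$, and let $Z:=B_0+\dots +B_m$. By transversality there is $c>0$ such that $L_jB_i$ contains the ball of radius $c$ about 0 whenever $i\neq j$. We take $K_j:=\rho L_jZ$ with $\rho >0$ small.

If $t\in K_i$, then $t=\rho L_i\zeta$ with $\zeta \in \sum_{l\neq i}B_l$. Since $\zeta +B_i\subseteq Z$, for $j\neq i$ the set $K_j$ contains the ball of radius $c\rho$ about $\rho L_j\zeta$. Now $u_i(\rho \zeta )=t+O(\rho^2)$, uniformly in $t$. As $u_i$ is a submersion, there is a point $p=\rho \zeta +O(\rho^2)$ with $u_i(p)=t$. Then $u_j(p)=\rho L_j\zeta +O(\rho^2)$, which is interior to $K_j$ for small $\rho$. $\square$

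\bigskip

\noindent \textbf{4. Removing compactness: the Darboux property}

\medskip

Condition (R3) suggests that $z_0$ should be a smooth function of $p,z_1,\dots ,z_m$. But it holds only along the graph of a continuous map, so the rank theorem does not apply. What we can show is that the remaining variables enter flatly. The use of a smallest manifold containing a given set goes back to Glaeser [Gla].

\medskip

\noindent \textbf{Lemma 6 (Flatness Lemma).} \textit{In any relation, after shrinking $U$, discarding some of the indices $j\geq 1$ and renumbering, we have}
\[
z_0=\Psi (\xi ,w),\qquad \xi :=(p',z_1,\dots ,z_m).
\]
\textit{Here $p'$ consists of some of the coordinates of $p$, the map $w:U\to \mathbb{R}^e$ is continuous, and $\Psi$ is smooth near the closure of a product of balls $\Xi \times O$ containing all the points $(\xi (p),w(p))$. At these points}\newline
\textit{(a) $\partial \Psi /\partial w$ vanishes together with all its derivatives;}\newline
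\textit{(b) $b_j:=\partial \Psi /\partial z_j\neq 0$ for $j=1,\dots ,m$.}\newline
\textit{If the $H_j$ are analytic, $\Psi$ may be taken analytic.}

\medskip

\noindent \textit{Proof.} Put $\Gamma (p):=(p,v(p))$. Consider the embedded smooth submanifolds of the common domain of the $H_j$ which contain $\Gamma (U')$ for some non-empty open $U'\subseteq U$. Choose one, $\mathcal{M}$, of least dimension, and replace $U$ by $U'$.

Suppose that a smooth function $\Theta$, defined on an open part of $\mathcal{M}$, vanishes on $\Gamma (U'')$ with $U''$ open. Then $d\Theta =0$ on $\Gamma (U'')$. For otherwise, near some $\Gamma (p)$, the zeros of $\Theta$ would form a submanifold of lower dimension, containing the image of a neighbourhood of $p$. Repeating the argument in a chart, we get:
\[
\text{all derivatives of }\Theta \text{ vanish on }\Gamma (U''). \tag{flat}
\]

Regard the coordinates of $p$ and the $H_j$ as functions on $\mathcal{M}$. For any subfamily of them, the rank of the differentials at $\Gamma (p)$ is lower semicontinuous in $p$. Shrinking $U$, we make all these finitely many ranks constant.

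By (R3), $dH_0$ lies in the span of $dp,dH_1,\dots ,dH_m$. Discard indices $j\geq 1$ for as long as this remains true. Choose $p'$ so that $dp'$ is a basis of the span of $dp$. Then $dp',dH_1,\dots ,dH_m$ are independent, since otherwise another index could be discarded. Complete $(p',H_1,\dots ,H_m)$ by functions $w$ to a chart of $\mathcal{M}$, and shrink $U$ so that $\Gamma (U)$ lies over a product of balls well inside the chart. Let $\Psi$ be $H_0$ in this chart.

We have $\partial \Psi /\partial w=0$ on $\Gamma (U)$, so (flat) gives (a). If $b_j$ vanished at one point then, the ranks being constant, the index $j$ could be discarded. This gives (b). In the analytic case, use analytic submanifolds throughout. $\square$

\medskip

Put $b_0:=-1$, and regard the $b_j$ as continuous functions on $U$. We know nothing of the modulus of continuity of $w$, so Taylor's theorem alone cannot compare its effect with that of the $z_j$. The covering argument of Morse [Mor] and Sard [Sar] shows that $w$ contributes a set of values of small \textit{measure}. The Darboux property turns this into small \textit{diameter}.

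\medskip

\noindent \textbf{Lemma 7 (Darboux Lemma).} \textit{In the situation of Lemma 6 there is a constant $C$ as follows. If $\Lambda$ is a path in $U$ from $p$ to $q$, and}
\[
\varepsilon :=\operatorname{diam}\Lambda +\sum_{j=1}^m\operatorname{osc}_\Lambda z_j\leq 1,
\]
\textit{then}
\[
\Bigl|\sum_{j=0}^mb_j(p)\bigl(z_j(q)-z_j(p)\bigr)\Bigr|\leq C\bigl(|q-p|+\varepsilon^2\bigr). \tag{lin}
\]

\noindent \textit{Proof.} We may assume $\varepsilon >0$. Put $\psi :=\Psi (\xi (q),\cdot )$. Let $p^*\in \Lambda$, and let $w\in O$ be within $\varepsilon$ of $w(p^*)$. Then $(\xi (q),w)$ is within $2\varepsilon$ of $(\xi (p^*),w(p^*))$. So by (a) and Taylor's theorem,
\[
|\nabla \psi (w)|\leq C\varepsilon^{e+1}.
\]
Hence $\psi$ maps the part of $O$ within $\varepsilon$ of $w(p^*)$ into an interval of length at most $C\varepsilon^{e+2}$.

As $O$ is a fixed ball in $\mathbb{R}^e$, the set $w(\Lambda )$ is covered by at most $C\varepsilon^{-e}$ balls of radius $\varepsilon$ centred on it. So $\psi (w(\Lambda ))$ has measure at most $C\varepsilon^2$. By the Darboux property of $\psi \circ w$ along the path, this set is an interval. Therefore
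\[
|\psi (w(q))-\psi (w(p))|\leq C\varepsilon^2.
\]
Here $\psi (w(q))=z_0(q)$. Expanding in $\xi$ with $w(p)$ fixed gives
\[
\psi (w(p))=z_0(p)+\sum_{j=1}^mb_j(p)\bigl(z_j(q)-z_j(p)\bigr)+O\bigl(|q-p|+\varepsilon^2\bigr),
\]
and (lin) follows. $\square$

\medskip

\noindent \textbf{Theorem 1 (Lipschitz Theorem).} \textit{In any relation, $\phi_0$ is Lipschitz on some non-empty open subset of $u_0(U)$.}

\medskip

\noindent \textit{Proof.} Apply Lemma 6. If $m=0$, then (lin) applied to segments shows that $z_0$ is locally Lipschitz. So is $\phi_0$, since $u_0$ is a submersion.

Now let $m\geq 1$. Take the $K_j$ from Lemma 5, for the reduced relation, and put
\[
\omega (\delta ):=\max_j\max \{|\phi_j(t')-\phi_j(t)|:t,t'\in K_j,\ |t'-t|\leq \delta \}.
\]
Then $\omega (\delta )\to 0$ as $\delta \to 0$. By convexity, $\omega (A\delta )\leq (A+1)\omega (\delta )$ for $A>0$. It suffices to show that $\omega (\delta )=O(\delta )$.

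Suppose not. Then there is a \textit{witness sequence}: numbers $\delta_k\to 0$ such that $\omega_k:=\omega (\delta_k)$ has $\omega_k/\delta_k\to \infty$. Passing to a subsequence, we find one index $i$, and points $t_k,t_k'\in K_i$ with a common limit $t$, such that
\[
|t_k'-t_k|\leq \delta_k,\qquad \phi_i(t_k')-\phi_i(t_k)=\omega_k.
\]

Take the point which Lemma 5 gives for $t$. Near it use coordinates $(\tau ,y)$ with $\tau =u_i$. Choose a compact product of balls $T\times Y$, centred at that point, on which $u_j\in K_j$ for all $j\neq i$. By transversality, $\partial u_j/\partial y$ has rank $r$ for $j\neq i$. For large $k$ and $y\in Y$ put
\[
\Delta_{jk}(y):=\bigl(z_j(t_k',y)-z_j(t_k,y)\bigr)/\omega_k.
\]
These functions are uniformly bounded, and $\Delta_{ik}=1$.

Each $u_j$ maps the path $[t_k,t_k']\times \{y\}$ into $K_j$, with image of diameter $O(\delta_k)$. So for this path $\varepsilon =O(\omega_k)$, and the right-hand side of (lin) is $o(\omega_k)$, uniformly in $y$. Divide (lin) by $\omega_k$. As the $b_j$ are continuous and do not vanish, we obtain
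\[
1+\sum_{j\neq i}c_j(y)\Delta_{jk}(y)\to 0\qquad \text{uniformly on }Y, \tag{lim}
\]
where $c_j(y):=b_j(t,y)/b_i(t,y)$ is continuous.

Now absorb the shift from $t_k$ to $t_k'$ into $y$. Let $j\neq i$, and let $\chi$ be smooth with support interior to $Y$. By Lemma 1(ii), $\int \chi (y)\phi_j(u_j(\tau ,y))\,dy$ is Lipschitz in $\tau$ near $t$. So
\[
\int \chi (y)\Delta_{jk}(y)\,dy=O(\delta_k/\omega_k)\to 0.
\]
Since the $\Delta_{jk}$ are uniformly bounded, the convergence to 0 extends to all $\chi \in L_1(Y)$, and in particular to $\chi =c_j$. Integrating (lim) over $Y$ now shows that $Y$ has measure zero, a contradiction. $\square$

\medskip

For analytic data we add a version of Abel's method of elimination by differentiation (for which see [Pir]).

\medskip

\noindent \textbf{Theorem 2 (Analytic version).} \textit{If in a relation the $u_j$ and $H_j$ are analytic and the $\phi_j$ are smooth, then $\phi_0$ is analytic on some non-empty open subset of $u_0(U)$.}

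\medskip

\noindent \textit{Proof.} In Lemma 6 the function $\Psi$ is now analytic, so by (a) it does not depend on $w$. Thus $z_0=\Psi (p',z_1,\dots ,z_m)$, and if $m=0$ we are done.

Otherwise let $J(p)$ list the values $(\partial^\alpha \phi_j)(u_j(p))$ for $0\leq j\leq m$ and $|\alpha |<m$. Differentiating $m$ times shows that the $m$-linear form
\[
(V_1,\dots ,V_m)\mapsto \sum_{j=0}^mb_j\,D^m\phi_j(u_j)\,[Du_jV_1,\dots ,Du_jV_m]
\]
is locally an analytic function of $(p,J)$, as are the $b_j$.

Fix $i$, and vectors $e_j\in \mathbb{R}^r$ for the $m$ indices $j\neq i$. By transversality there are local analytic vector fields $W_j$ with $Du_jW_j=0$ and $Du_iW_j=e_j$. Evaluating the form on these fields kills every term except the $i$th. Since $b_i\neq 0$, every derivative of $\phi_i$ of order $m$, taken at $u_i(p)$, is an analytic function of $(p,J)$.

So $DJ=\Theta (p,J)$ near some point $p_1$, with $\Theta$ analytic. For small $q$ the function $\tau \mapsto J(p_1+\tau q)$ solves an analytic ordinary differential equation, with parameter $q$ and a fixed initial value. Its value at $\tau =1$ is therefore analytic in $q$. So $z_0$ is analytic near $p_1$, and $\phi_0$ is analytic near $u_0(p_1)$. $\square$

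\medskip

We can now prove the main results.

\medskip

\noindent \textbf{Theorem 3B (Smoothness Theorem: Baire version).} \textit{Assume $(R)$, and that the first coordinates of the tame points are dense in $X$. Then every solution of $(FE)$ with the Baire property is smooth. If $h$, the $g_i$ and the coordinates in (L) are analytic, then every such solution is analytic.}

\medskip

\noindent \textit{Proof.} By Theorem J(i), $f$ is continuous. By Lemma 4 and Theorem 1, every non-empty open subset of $X$ contains another on which a given component of $f$ is Lipschitz. So each component, and hence $f$, is locally Lipschitz on a dense open set. By Lemma 3, $f$ is locally Lipschitz on $X$, and by Theorem J(ii) it is smooth.

For analytic data, Lemma 4 and Theorem 2 show in the same way that $f$ is analytic on a dense open set. Lemma 3 completes the proof. $\square$

\medskip

\noindent \textbf{Theorem 3M (Smoothness Theorem: measure version).} \textit{Under the same hypotheses, the same conclusions hold for Lebesgue measurable solutions.}

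\medskip

\noindent \textit{Proof.} The Baire property was used only in Theorem J(i), which covers this case too. $\square$

\medskip

\noindent \textbf{Corollary.} \textit{Under $(R)$, measurable and Baire solutions are smooth, and analytic if the data are, in each of the following cases:}\newline
\textit{(a) the $g_i$ are affine maps of $(x,y)$;}\newline
\textit{(b) $d=1$, and the $g_i$ are pairwise transversal on a dense subset of $D$;}\newline
\textit{(c) $n=2$, and $g_1,g_2$ are transversal on a dense subset of $D$;}\newline
\textit{(d) $r=1$, and $g_i=\alpha_i(y)x+\beta_i(y)$ with $\alpha_i,\beta_i$ analytic.}

\medskip

\noindent \textit{Proof.} The regular points form an open set lying over all of $X$. In (a) take $S$ to be the whole index set, and in (b) take $S$ empty. In (c), $g_1$ and $g_2$ are part of a coordinate system wherever they are transversal. Case (d) is of type (A). $\square$

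\medskip

\noindent \textit{Remark.} Lemma 4 and Theorem 1 never use the fact that the functions on the right of $(FE)$ are $f$ itself. So they give a local result. If $f(x)=h(x,y,F_1(g_1),\dots ,F_n(g_n))$ near a tame point, with arbitrary continuous $F_i$ into $\mathbb{R}^d$, then each component of $f$ is Lipschitz on open sets arbitrarily near that point. This locality is what frees us from compactness.

\bigskip

\noindent \textbf{5. Complements}

\medskip

\noindent 1. \textit{Examples.} Case (a) contains the equations
\[
f(x+y)=h(x,y,f(x),f(y),f(x-y))
\]
for $f:\mathbb{R}^r\to \mathbb{R}^d$, on taking $x+y$ as the first variable. These include the equations of Cauchy and d'Alembert, with an arbitrary smooth right-hand side. Case (d) allows sums and products to be mixed, as in the arguments $x+y$, $xy$ and $x+y-xy$.

For real functions of one real variable and $n\leq 5$, nothing beyond $(R)$ is needed. Indeed, any open set of regular points contains another on which each $dg_i\wedge dg_j$ vanishes either identically or nowhere. The $g_i$ then fall into classes with the same level sets, and at most two classes have more than one member. Take $S$ to be the union of these, and use one member of each as a coordinate.

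\medskip

\noindent 2. \textit{Finite smoothness.} Lemma 7 uses many derivatives of $h$, and some such requirement is necessary. The construction below is in the spirit of Whitney's function which is not constant on a connected set of critical points [Whi2].

\medskip

\noindent \textbf{Theorem 4.} \textit{(i) For each finite $k$, the local result of the Remark fails for some $h$ of class $C^k$, with inner functions $x\pm y$.}\newline
\textit{(ii) There is an equation $(FE)$ satisfying $(R)$, with $r=s=1$, $d=n=2$, affine inner functions and $h$ of class $C^1$, which has a continuous solution that is Lipschitz on no interval.}

\medskip

\noindent \textit{Proof.} For $0<\alpha <1$ and each integer $d>1/\alpha$ there is a curve $S_\alpha :[0,1]\to \mathbb{R}^d$ with $|S_\alpha (u)-S_\alpha (u')|$ bounded above and below by positive multiples of $|u-u'|^\alpha$ (Assouad [Ass]; for $d=2$ these are von Koch curves).

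Let $\alpha >k\beta$. On the compact set $S_\beta ([0,1])\times S_\beta ([0,1])$ define
\[
h(S_\beta (u),S_\beta (v)):=S_\alpha ((u+v)/2).
\]
Then $|h(a)-h(b)|\leq C|a-b|^{\alpha /\beta}$, with exponent greater than $k$. By Whitney's extension theorem [Whi1], with all derivatives prescribed to be zero, $h$ extends to a $C^k$ function on the whole space. So
\[
S_\alpha (x)=h(S_\beta (x+y),S_\beta (x-y)),
\]
although $S_\alpha$ is Lipschitz on no interval. By Baire's theorem, some component of $S_\alpha$ is Lipschitz on no subinterval of some interval. This proves (i).

For (ii), take $1>\alpha_0>\alpha_1>\dots >1/2$. Let $X$ be the union of the intervals $(j,j+1)$ for $j\geq 0$, and put $f(j+u):=S_{\alpha_j}(u)\in \mathbb{R}^2$. Let $D$ consist of the $(x,y)$ for which $x+y$ and $x-y$ lie in one of these intervals, and take the inner functions $x+1\pm y$. Over $(j,j+1)$ use the $C^1$ function $h$ just constructed, with $\alpha =\alpha_j$ and $\beta =\alpha_{j+1}$. $\square$

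\medskip

\noindent 3. \textit{Infinite dimensions.} Lemmas 4 and 7 both need $d$ to be finite, and so does the theorem. On the half-plane $x_1>0$, define $f$ with values in the complex Banach algebra $c_0$ by
\[
f(x):=\bigl(k^{-x_1}\exp (i2^kx_2)\bigr)_{k\geq 1}.
\]
This is continuous and satisfies $f(x)=f(y)f(x-y)$ for $0<y_1<x_1$. It is Lipschitz on no open set, since $2^kk^{-x_1}$ is unbounded in $k$.

\medskip

\noindent 4. \textit{The remaining case.} Tameness enters only through Lemma 4. When $d=1$ and the inner functions are transversal, $(FE)$ is already a relation. Otherwise some unknowns must be eliminated, and we do this on finite configurations in which many points share each value of $g_i$. Our configurations are F\o lner sets for a group of moves preserving the $g_i$. For general curved inner functions the corresponding group need not be amenable, and we have no substitute.

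\medskip

\noindent 5. \textit{Questions.}\newline
1. Does Theorem 3 hold with no tameness assumption?\newline
2. For affine inner functions, what is the least $k$, in terms of $r$, $n$ and $d$, for which $h\in C^k$ forces continuous solutions to be locally Lipschitz, if a finite $k$ suffices?

\begin{center}
\textbf{References}
\end{center}

\noindent [Acz] J. Acz\'{e}l, The state of the second part of Hilbert's fifth problem. \textsl{Bull. Amer. Math. Soc.} \textbf{20} (1989), 153-163.\newline
[AczC] J. Acz\'{e}l and J. K. Chung, Integrable solutions of functional equations of a general type. \textsl{Studia Sci. Math. Hungar.} \textbf{17} (1982), 51-67.\newline
[Ass] P. Assouad, Plongements lipschitziens dans $\mathbb{R}^n$. \textsl{Bull. Soc. Math. France} \textbf{111} (1983), 429-448.\newline
[BinO] N. H. Bingham and A. J. Ostaszewski, Uniformity and self-neglecting functions. arXiv preprint, January 2013.\newline
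[BorD] D. Borwein and S. Z. Ditor, Translates of sequences in sets of positive measure. \textsl{Canad. Math. Bull.} \textbf{21} (1978), 497-498.\newline
[Fol] E. F\o lner, On groups with full Banach mean value. \textsl{Math. Scand.} \textbf{3} (1955), 243-254.\newline
[Gla] G. Glaeser, \'{E}tude de quelques alg\`{e}bres tayloriennes. \textsl{J. Analyse Math.} \textbf{6} (1958), 1-124.\newline
[Gyo] Y. Gyotoku, The independence-preserving property and planar web geometry. arXiv:2607.20646.\newline
[Hil] D. Hilbert, Mathematical problems. \textsl{Bull. Amer. Math. Soc.} \textbf{8} (1902), 437-479.\newline
[Jar1] A. J\'{a}rai, On regular solutions of functional equations. \textsl{Aequationes Math.} \textbf{30} (1986), 21-54.\newline
[Jar2] A. J\'{a}rai, On Lipschitz property of solutions of functional equations. \textsl{Aequationes Math.} \textbf{47} (1994), 69-78.\newline
[Jar3] A. J\'{a}rai, \textsl{Regularity properties of functional equations in several variables}. Springer, 2005.\newline
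[Kes] H. Kestelman, The convergent sequences belonging to a set. \textsl{J. London Math. Soc.} \textbf{22} (1947), 130-136.\newline
[Mor] A. P. Morse, The behavior of a function on its critical set. \textsl{Ann. of Math.} \textbf{40} (1939), 62-70.\newline
[Pir] L. Pirio, Abelian functional equations, planar web geometry and polylogarithms. \textsl{Selecta Math.} \textbf{11} (2005), 453-489.\newline
[Rit] J. F. Ritt, Real functions with algebraic addition theorems. \textsl{Trans. Amer. Math. Soc.} \textbf{29} (1927), 361-368.\newline
[Sar] A. Sard, The measure of the critical values of differentiable maps. \textsl{Bull. Amer. Math. Soc.} \textbf{48} (1942), 883-890.\newline
[Swi] H. \'{S}wiatak, The regularity of the locally integrable and continuous solutions of nonlinear functional equations. \textsl{Trans. Amer. Math. Soc.} \textbf{221} (1976), 97-118.\newline
[VitH] A. G. Vitushkin and G. M. Henkin, Linear superpositions of functions. \textsl{Russian Math. Surveys} \textbf{22} (1967), 77-125.\newline
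[Whi1] H. Whitney, Analytic extensions of differentiable functions defined in closed sets. \textsl{Trans. Amer. Math. Soc.} \textbf{36} (1934), 63-89.\newline
[Whi2] H. Whitney, A function not constant on a connected set of critical points. \textsl{Duke Math. J.} \textbf{1} (1935), 514-517.

\end{document}
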